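# Learning in a Small/Big World: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung (2020) studies a decision maker who learns about $N$ states of the world with $M$ memory states. He shows that the optimal loss decreases strictly and exponentially in $M$, and that ignoring a state can be optimal for any given $M$, but never once $M$ is large for the given environment. This paper gives a short, self-contained proof of these results. It uses one construction, which attaches a leaf to an automaton, and one inequality, which compares flows across a cut. The longest step of the original proof reduces to the fact that the zero rational function has no poles. The same tools show that Leung's limit claim for big worlds is false, and they supply a correct lower bound in its place.

**Keywords:** Bounded Memory, Finite Automata, Learning, Ignorance

**JEL codes:** D83, D91

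## 1 Introduction

Leung (2020) calls a learning problem a small world when the number of states $N$ is small relative to the memory size $M$ of the decision maker (DM), and a big world otherwise. His main theorem comes in two parts. First, each additional memory state strictly helps, and the loss relative to a Bayesian vanishes exponentially, under mechanisms that need no knowledge of priors or payoffs (his Proposition 1). Second, ignoring a state can be optimal in a big world but not in a sufficiently small one (his Corollary 1, with sufficient conditions in his Proposition 3). This paper proves both parts, with explicit constants, from basic facts about finite Markov chains. Table 1 lists what changes.

| Step | Leung (2020) | This paper |
|---|---|---|
| Reducible mechanisms | Recurrent classes and absorption probabilities | A rare restart |
| Strict value of memory | Two cases, a multivariate power series, induction over signal strings, interpolation | The poles of a rational function of one variable |
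| Exponential bound | Estimates of geometric sums along the branches of a star | Only the tips of the branches matter |
| Ignorance | Three separate conditions | One inequality |

*Table 1: The two proofs compared.*

The main saving is in the second row. Attach a new memory state to an existing one, $m$, and let the DM leave it at rate $t+g(s)$ after signal $s$. To first order, the loss changes by a rational function $R_m(t)$, and these functions add up to zero. If no attachment helps, all of them vanish. Their residues then show that the DM always takes the same action, so he was not learning at all.

Leung also considers the limit $N,M\to\infty$. His small-world limit follows at once from the explicit constants. His big-world limit, which says that every mechanism ignores almost all states, is false. I give a counterexample and prove instead that the loss stays bounded away from zero. I do not revisit his results on symmetric mechanisms or on disagreement.

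Section 2 reviews earlier work, Section 3 sets out the model, and Section 4 gives two examples. Section 5 states the results, numbered to match their counterparts in Leung (2020), and Section 6 concludes. The Appendix contains the proofs.

## 2 Literature

The closest work is Leung (2020), and I know of no other proof of his theorem. I keep several of his ideas:

- the extra "waiting room" memory state, and the observation that its first-order effects sum to zero;
- the star-shaped automaton, with normalized likelihoods compared by the Cauchy–Schwarz inequality;
- the use of likelihood-ratio bounds to prove ignorance and to count the memory states that each state of the world needs.

The simplification comes mainly from choosing the transition rates differently.

The model goes back to Hellman and Cover (1970), who solved the case $N=2$. The cut argument in Lemma A.3 is theirs, and I include its proof. So is the device of concentrating the long-run distribution on extreme memory states. Hellman (1972), Yakowitz (1974) and Shubert (1974) study more than two hypotheses, and exponential decay of the error in a fixed problem is already familiar from this literature. Berg, Ordentlich and Shayevitz (2024) survey the field.

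Three smaller devices also have precedents. The link between restarting and discounting is standard and appears in Wilson (2014). The automaton in Example 2 drifts toward the truth, like the estimators studied by Leighton and Rivest (1986). An averaged transition matrix similar to the one in Appendix A.3 is used by Managoli and Prabhakaran (2026) for adversarial binary testing.

## 3 Model

The state $\omega\in\{1,\dots,N\}$, $N\ge2$, is drawn once, with prior probabilities $p^\omega>0$. Signals are then drawn independently from a finite set $S$ according to $f^\omega$, with expectation operator $E^\omega$. The distributions $f^\omega$ are distinct and have full support. Put
$$
\varsigma=\min_{\omega,\omega',s}\frac{f^\omega(s)}{f^{\omega'}(s)},\qquad
F_{\omega\omega'}=\max_s\frac{f^\omega(s)}{f^{\omega'}(s)}\cdot\max_s\frac{f^{\omega'}(s)}{f^\omega(s)}\le\varsigma^{-2}.
$$
Each period the DM takes an action $a\in\{1,\dots,N\}$ and earns $u(a,\omega)$, which he does not observe. His regret $\ell(a,\omega)=u(\omega,\omega)-u(a,\omega)$ is positive whenever $a\ne\omega$. By *0–1 utility* I mean $u(a,\omega)=\mathbf 1\{a=\omega\}$.

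A *mechanism* on $M$ memory states consists of an initial distribution $\nu$, a random rule that draws the next memory state given the current one and the signal, and an action $d(m)$ for each memory state $m$. Let $Q^\omega$ be the resulting transition matrix in state $\omega$. The long-run distributions and the loss are
$$
\mu^\omega=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\nu(Q^\omega)^t,\qquad
L=\sum_\omega p^\omega\sum_m\mu^\omega_m\,\ell(d(m),\omega).
$$
Let $L^*_M$ be the infimum of $L$. Smaller mechanisms are included, since memory states can be left unreachable. A mechanism is *$\epsilon$-optimal* if $L\le L^*_M+\epsilon$. Its *decision rule is optimal* if each $d(m)$ maximizes $\sum_\omega p^\omega\mu^\omega_m u(a,\omega)$ over $a$.

Leung assumes throughout that learning beats every constant action:
$$
L^*_M<\min_a\sum_\omega p^\omega\ell(a,\omega).\tag{1}
$$
I use (1) only to prove that $L^*_{M+1}<L^*_M$.

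A mechanism *ignores* $\omega$ if $d(m)\ne\omega$ at every memory state that has positive long-run frequency in some state of the world. Leung's definition does not mention the frequency, but his proof makes the same restriction. It is needed because at a memory state of frequency zero every action is optimal.

It is convenient to describe transitions by *rates*, that is, by a nonnegative number for each signal and each move between distinct memory states. To obtain probabilities, multiply all rates by one small constant and let the DM stay put with the remaining probability. Call a mechanism *irreducible* if $Q^\omega$ is irreducible; by full support, this does not depend on $\omega$. In that case $\mu^\omega$ is the unique distribution that balances inflow and outflow at every memory state, so the choice of constant does not matter.

## 4 Illustrative Examples

### Example 1: a single leaf

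Take two memory states, a root and a leaf. After signal $s$, the DM enters the leaf at rate $\varphi(s)$ and leaves it at rate $\psi(s)$. The two flows balance, so the weight of the leaf relative to the root is $E^\omega\varphi/E^\omega\psi$.

The proof uses two choices of rates. In the first, $\psi$ is constant and $\varphi=f^k/\|f^k\|$, where $\|\cdot\|$ is the Euclidean norm. In state $\omega$ the weight is then largest for $k=\omega$. A path of such leaves raises this advantage to a power, which gives the exponential bound.

In the second, $\varphi$ is constant and $\psi=t+g$. The weight is then proportional to $1/(t+E^\omega g)$. For a generic $g$, each state of the world has its own pole in $t$, which gives the strict value of memory.

### Example 2: $N=M$, with no state ignored

Take a uniform prior and 0–1 utility. A signal is a string of $N$ independent bits. Bit $\omega$ equals one with probability $2/3$, and the other bits are fair. Thus $f^\omega(s)$ is $\frac43 2^{-N}$ if $s_\omega=1$ and $\frac23 2^{-N}$ otherwise. This is the signal structure of Leung's Online Appendix C. It has $\varsigma=1/2$, and the cosine between any two of the vectors $f^\omega$ is $9/10$.

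Arrange $M=N$ memory states on a line, with $d(m)=m$. The DM moves from $m$ to $m+1$ on the signal whose ones occupy exactly the positions above $m$. He moves from $m+1$ to $m$ on the complementary signal, and otherwise stays. Balancing flows shows that $\mu^\omega_{m+1}/\mu^\omega_m$ is $2$ if $\omega>m$ and $1/2$ if $\omega\le m$. Hence
$$
\mu^\omega_\omega=\Big(\sum_{m=1}^N2^{-|m-\omega|}\Big)^{-1}>\frac13\qquad\text{for all }\omega\text{ and }N.\tag{2}
$$
With one memory state per action, the DM is right more than a third of the time in every state.

## 5 Results

### 5.1 How close does the DM come to a Bayesian?

Define
$$
c_{\omega k}=\frac{\langle f^\omega,f^k\rangle}{\|f^\omega\|\,\|f^k\|},\qquad r=\max_{k\ne\omega}c_{\omega k},\qquad K=N\max_{a,\omega}\ell(a,\omega).
$$
Distinct probability vectors are not proportional, so $0<r<1$ by the Cauchy–Schwarz inequality.

**Proposition 1.**

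*(i) Under (1), $L^*_{M+1}<L^*_M$. For every $M$, $L^*_M<Kr^{\lfloor (M-1)/N\rfloor}$, so $L^*_M\to0$.*

*(ii) There are mechanisms, depending only on $M$ and the signal distributions, whose loss is below $Kr^{\lfloor (M-1)/N\rfloor}$ for every prior and every utility function.*

#### 5.1.1 The limit $N,M\to\infty$

Consider a sequence of problems indexed by $N$, with 0–1 utility and memory sizes $M_N$ such that $N=\Theta(M_N^h)$. Write $L^*(N)$ for the optimal loss. Leung's assumptions on the sequence can be stated as follows.

- **(FS)** Sets containing a fraction of the states bounded away from zero have prior probability bounded away from zero.
- **(NRO)** $\varsigma$ is bounded away from zero.
- **(ID)** For each $\epsilon>0$ there are $r_\epsilon<1$ and sets $\widehat\Omega_N$ such that, for large $N$, the set $\widehat\Omega_N$ has prior probability at least $1-\epsilon$ and $c_{\omega k}\le r_\epsilon$ for distinct $\omega,k\in\widehat\Omega_N$.

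For $h\ge1$, his Proposition 2(ii) asserts that only $o(M_N)$ actions can reach a fixed positive frequency in some state, and that $L^*(N)\to1$ under a uniform prior. Example 2 satisfies all three assumptions with $h=1$, and (2) contradicts both assertions. The next result keeps his part (i) and replaces part (ii).

**Proposition 2.** *Assume (FS), (NRO) and (ID).*

*(i) If $h<1$, then $L^*(N)\to0$.*

*(ii) If $h\ge1$, then $\liminf L^*(N)>0$.*

*Moreover, every single problem with a uniform prior and 0–1 utility satisfies*
$$
\tfrac12\,\varsigma^{2M/N}\le L^*_M<N\,r^{\lfloor (M-1)/N\rfloor}.\tag{3}
$$

Thus $h=1$ remains the boundary between small and big worlds. No other result in this paper depends on Proposition 2.

### 5.2 When does it pay to ignore a state?

**Corollary 1.** *Let $N>2$.*

*(i) For every $M\ge N$, there are an environment satisfying (1) and a state $\omega$ such that:*

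- *(a) every mechanism with an optimal decision rule ignores $\omega$;*
- *(b) every $\epsilon$-optimal mechanism takes action $\omega$ with long-run frequency $O(\epsilon)$ in every state.*

*(ii) In any fixed environment, if $M$ is large enough and $\epsilon$ is small enough, no $\epsilon$-optimal mechanism ignores a state.*

Part (ii) follows from Proposition 1. Part (i) follows from the next criterion, which compares the stakes in two states with the most evidence that $M$ memory states can hold.

**Proposition 3.** *Suppose $u(a,\omega)=0$ for all $a\ne\omega$, and let $v^\omega=p^\omega u(\omega,\omega)$. If*
$$
v^{\omega'}>F_{\omega\omega'}^{\,M-1}\,v^\omega\tag{4}
$$
*for some $\omega'$, then (a) and (b) hold for $\omega$.*

Leung's three sufficient conditions are instances of (4). Write $\theta=\varsigma^{2(M-1)}$, so that $v^\omega<\theta v^{\omega'}$ implies (4).

1. *An unlikely state.* If $p^\omega<\theta\min_k u(k,k)/(N\max_k u(k,k))$, take $\omega'$ to be a most likely state.
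2. *An unimportant state.* If $u(\omega,\omega)/\min_{k\ne\omega}u(k,k)<\theta\min_k p^k$, take any $\omega'\ne\omega$.
3. *Two similar states.* Choose $\overline F>1$ with $\overline F^{M-1}$ smaller than every ratio $v^k/v^j$ that exceeds one. If $F_{\omega\omega'}\le\overline F$ and $v^\omega\ne v^{\omega'}$, then (4) applies to the state with the smaller stake.

Leung's wording lets $\overline F$ depend on the signal distributions, so it can be lowered until no pair with equal stakes qualifies. This gives his statement. For equal stakes, no threshold independent of the signals works in general. To see this, take $N=3$, 0–1 utility, $\varsigma\ge1/2$, $p^1=p^2$, and $p^3$ small enough for condition 1. Dropping a second action leaves utility $p^1$. Choosing between states 1 and 2 by the latest signal earns more, however close $f^1$ and $f^2$ are.

## 6 Discussion and Conclusion

Two facts drive the theorem. A leaf multiplies a long-run weight by a ratio of expectations that the DM chooses, so additional memory helps. Each memory state extends the range of likelihood ratios by at most a bounded factor, so limited memory cannot overturn a large difference in stakes. Applied to each state against all the others, the second fact also shows that errors persist when $M/N$ is bounded. Example 2 shows that the DM can nevertheless keep every state under consideration.

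## Appendix A: Proofs

I begin with three lemmas.

**Lemma A.1 (restart).** *The long-run distributions $(\mu^\omega)_\omega$ of any mechanism are a limit of those of irreducible mechanisms with the same decision rule, on a subset of its memory states.*

*Proof.* Delete the memory states that cannot be reached from $\nu$. In each period, with probability $\eta\in(0,1)$, draw the next memory state from $\nu$ instead of following the transition rule. The new mechanism is irreducible, with stationary distribution $\eta\sum_{t\ge0}(1-\eta)^t\nu(Q^\omega)^t$. As $\eta\to0$, these Abel means converge to the Cesàro limit $\mu^\omega$. ∎

**Lemma A.2 (leaf).** *Take an irreducible mechanism and nonzero functions $\varphi,\psi:S\to[0,\infty)$. Add a memory state that is entered from $m$ at rate $\varphi(s)$ and left for $m$ at rate $\psi(s)$. The new mechanism is irreducible. Up to normalization, its long-run distribution is $\mu^\omega$ on the old memory states and $\mu^\omega_mE^\omega\varphi/E^\omega\psi$ on the new one.*

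*Proof.* Both new moves have positive probability, which gives irreducibility. With the stated weights, the flows into and out of the leaf both equal $\mu^\omega_mE^\omega\varphi$. They cancel, leaving the old balance equations. ∎

**Lemma A.3 (cut; Hellman and Cover).** *Let $Q,Q'$ be irreducible stochastic matrices with $\alpha Q\le Q'\le\beta Q$ entrywise, where $\alpha>0$. Let $\mu,\mu'$ be positive stationary vectors for them, not necessarily normalized. List the ratios $x_m=\mu'_m/\mu_m$ in nondecreasing order. Then $x_{j+1}\le(\beta/\alpha)x_j$ for all $j$. Consequently, every mechanism with at most $M$ memory states satisfies*
$$
\mu^{\omega'}_m\le F_{\omega\omega'}^{\,M-1}\,\mu^\omega_m\qquad\text{for all }m,\omega,\omega'.\tag{A.1}
$$

*Proof.* Under $(\mu,Q)$, the flows into and out of $\{1,\dots,j\}$ have a common value $J>0$. Under $(\mu',Q')$, the inflow is at least $\alpha x_{j+1}J$ and the outflow is at most $\beta x_jJ$. These two flows are also equal, which proves the first claim.

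For an irreducible mechanism, take $Q=Q^\omega$ and $Q'=Q^{\omega'}$, and let $\alpha$ and $\beta$ be the minimum and maximum of $f^{\omega'}/f^\omega$. Then $\beta/\alpha=F_{\omega\omega'}$, and $x_1\le1$ because both distributions sum to one. This gives (A.1), which extends to all mechanisms by Lemma A.1. ∎

### A.1 Proof of Proposition 1

*Strict decrease.* By Lemma A.1 and compactness, there is a sequence of irreducible mechanisms whose losses tend to $L^*_M$ and whose long-run distributions converge. We may take them to share a set of at most $M$ memory states and a decision rule $d$. The limits $\mu^\omega$ satisfy (A.1). Put
$$
L^\omega=\sum_m\mu^\omega_m\,\ell(d(m),\omega),\qquad z^\omega_m=p^\omega\mu^\omega_m\big[\ell(d(m),\omega)-L^\omega\big].
$$
Then $L^*_M=\sum_\omega p^\omega L^\omega$, and $\sum_m z^\omega_m=0$ for each $\omega$.

Choose $g:S\to(0,\infty)$ whose means $g^\omega=E^\omega g$ are distinct; this excludes only finitely many hyperplanes. Fix $m$ and $t,\delta>0$. To each mechanism in the sequence, attach a leaf at $m$ with action $d(m)$, entry rate $\delta$ and exit rate $t+g(s)$. By Lemma A.2, the weight of the leaf tends to $w^\omega=\delta\mu^\omega_m/(t+g^\omega)$. Therefore
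$$
L^*_{M+1}-L^*_M\le\sum_\omega p^\omega\left[\frac{L^\omega+w^\omega\ell(d(m),\omega)}{1+w^\omega}-L^\omega\right]
=\delta\sum_\omega\frac{z^\omega_m}{t+g^\omega+\delta\mu^\omega_m}.
$$
Suppose $L^*_{M+1}\ge L^*_M$. Dividing by $\delta$ and letting $\delta\to0$ gives
$$
R_m(t):=\sum_\omega\frac{z^\omega_m}{t+g^\omega}\ge0\qquad\text{for all }m\text{ and all }t>0.
$$
Since $\sum_mR_m=0$, each rational function $R_m$ vanishes identically. Its residue at $-g^\omega$ is $z^\omega_m$, so every $z^\omega_m$ is zero.

Take $m$ with $\mu^1_m>0$ and let $a=d(m)$. By (A.1), $\mu^a_m>0$, so $z^a_m=0$ gives $L^a=\ell(a,a)=0$. Thus $\mu^a$ puts all its mass on memory states with action $a$. By (A.1), so does every $\mu^\omega$. Hence $L^*_M=\sum_\omega p^\omega\ell(a,\omega)$, contradicting (1).

*Exponential bound and part (ii).* Let $\lambda=\lfloor(M-1)/N\rfloor$. It suffices to find a mechanism, depending only on $M$ and the signal distributions, that errs with frequency below $Nr^\lambda$ in every state. If $\lambda=0$, any constant action will do.

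Otherwise, start from a root with action 1 and attach $N$ paths of $\lambda$ memory states each. On path $k$, the DM takes action $k$, moves away from the root at rate $f^k(s)/\|f^k\|$, and moves toward it at a constant rate $\delta$. By repeated use of Lemma A.2, in state $\omega$ the $j$-th memory state on path $k$ has weight
$$
\big(\|f^\omega\|\,c_{\omega k}/\delta\big)^j
$$
relative to the root. As $\delta\to0$, all the mass goes to the tips $j=\lambda$, in proportion to $c_{\omega k}^\lambda$. Since $c_{\omega\omega}=1$, the error frequency tends to
$$
\frac{\sum_{k\ne\omega}c_{\omega k}^\lambda}{1+\sum_{k\ne\omega}c_{\omega k}^\lambda}\le(N-1)r^\lambda.
$$
A small enough $\delta$ therefore makes it less than $Nr^\lambda$ in all $N$ states. ∎

### A.2 Proof of Proposition 3 and Corollary 1

*Proposition 3.* Let $\gamma=\varsigma^{2(M-1)}\big(v^{\omega'}-F_{\omega\omega'}^{M-1}v^\omega\big)$, which is positive by (4). Suppose $d(m)=\omega$. By (A.1), changing this action to $\omega'$ lowers the loss by
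$$
v^{\omega'}\mu^{\omega'}_m-v^\omega\mu^\omega_m\ \ge\ \big(v^{\omega'}-F_{\omega\omega'}^{M-1}v^\omega\big)\mu^{\omega'}_m\ \ge\ \gamma\,\mu^k_m\qquad\text{for every state }k.
$$
If the decision rule is optimal, this forces $\mu^k_m=0$ for all $k$, which is (a). If the mechanism is $\epsilon$-optimal, summing over these $m$ gives $\sum_{m:\,d(m)=\omega}\mu^k_m\le\epsilon/\gamma$, which is (b). ∎

*Corollary 1.* For (i), take any signal distributions, 0–1 utility, and a prior with $p^2=\dots=p^N$ and $p^1<\varsigma^{2(M-1)}p^2$. Proposition 3 applies to $\omega=1$. To check (1), note that a constant action earns at most $p^2$. Two memory states that record whether the latest signal had $f^2(s)\ge f^3(s)$ earn $p^2\sum_s\max\{f^2(s),f^3(s)\}>p^2$.

For (ii), a mechanism that ignores a state loses at least $b=\min_{a\ne\omega}p^\omega\ell(a,\omega)>0$. By Proposition 1, $L^*_M<b/2$ for all large $M$. Such a mechanism is then not $\epsilon$-optimal for any $\epsilon<b/2$. ∎

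### A.3 Proof of Proposition 2

*Upper bounds.* The upper bound in (3) is Proposition 1. For (i), use the star of Appendix A.1 with paths only for the states in $\widehat\Omega_N$. For large $N$, its loss is at most $\epsilon+Nr_\epsilon^{\lfloor(M_N-1)/N\rfloor}$. When $h<1$, the exponent grows like a positive power of $N$, so the second term vanishes. As $\epsilon$ is arbitrary, $L^*(N)\to0$.

*Lower bounds.* By Lemma A.1, it suffices to consider irreducible mechanisms. Put
$$
y^\omega_m=p^\omega\mu^\omega_m,\qquad \bar y^\omega_m=\sum_{k\ne\omega}y^k_m,\qquad n_\omega=\#\{m:y^\omega_m>\bar y^\omega_m\}.
$$
Each memory state is counted for at most one $\omega$, so $\sum_\omega n_\omega\le M$.

Fix $\omega$ with $p^\omega\le1/2$. The vector $y^\omega$ is stationary for $Q^\omega$, and $\bar y^\omega$ is stationary for the stochastic matrix
$$
\bar Q_{mm'}=\sum_{k\ne\omega}\frac{y^k_m}{\bar y^\omega_m}\,Q^k_{mm'}.
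$$
Each entry of $\bar Q$ is an average of the corresponding entries of the $Q^k$, so $\varsigma\bar Q\le Q^\omega\le\varsigma^{-1}\bar Q$. The smallest of the ratios $y^\omega_m/\bar y^\omega_m$ is at most $p^\omega/(1-p^\omega)\le1$, and only $n_\omega$ of them exceed one. By Lemma A.3, all of them are at most $\varsigma^{-2n_\omega}$. Hence
$$
\sum_{m:\,d(m)\ne\omega}y^\omega_m+\sum_{m:\,d(m)=\omega}\bar y^\omega_m\ \ge\ p^\omega\varsigma^{2n_\omega}.
$$
Summed over all $\omega$, the left side counts each error twice, once for the true state and once for the action. Therefore
$$
2L\ge\sum_{\omega:\,p^\omega\le1/2}p^\omega\varsigma^{2n_\omega}.\tag{A.2}
$$
Under a uniform prior, Jensen's inequality gives $2L\ge\varsigma^{2M/N}$, which completes (3).

For (ii), $h\ge1$ gives $M_N\le CN$ for some constant $C$. At least $N/2-1$ states then have both $n_\omega\le2C$ and $p^\omega\le1/2$. Along any sequence of irreducible mechanisms, (FS) keeps the prior probability of these states bounded away from zero, and (NRO) does the same for $\varsigma^{4C}$. Applying (A.2) to mechanisms within $1/N$ of the optimum gives $\liminf L^*(N)>0$. ∎
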